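\documentclass[oneside,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
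\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\Mfg}{\mathcal M_{\mathrm{fg}}}
\newcommand{\Ph}{\mathrm{Ph}}

\begin{document}

\title[Telescopic homotopy theory is not monoidally algebraic]{Telescopic homotopy theory is not monoidally algebraic at any prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At primes which are large compared with the height $n$, the homotopy category of $E(n)$-local spectra is equivalent, as a tensor triangulated category, to that of Franke's quasi-periodic comodules. We show that for $n\ge 2$ there is no prime at which anything similar holds telescopically. Neither $T(n)$-local spectra, nor finite spectra modulo those of type greater than $n$, have an algebraic model as tensor triangulated categories. Moreover, at every prime the tensor triangulated category of $L_n^f$-local spectra determines the $\infty$-category of $E(n)$-local spectra. The proofs rest on a growth estimate for nilpotence exponents in $\Z_p$-towers of Galois extensions. This estimate also shows that the exponent of the $j$th cyclotomic extension of the $T(n)$-local sphere is at least a constant times $p^{nj}$.
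\end{abstract}

\maketitle

\section{Introduction}

The thick subcategory theorem of Hopkins and Smith \cite{HS98} filters the category $\Sp^\omega$ of finite $p$-local spectra by the subcategories $\Sp^\omega_{>n}$ of spectra of type greater than $n$. The part of stable homotopy theory of height at most $n$ is the quotient $\Sp^\omega/\Sp^\omega_{>n}$, or its large version $L_n^f\Sp$. Its top layer is the category $\Sp_{T(n)}$ of spectra local with respect to the telescope of a $v_n$-self map. These categories have more computable approximations: the $E(n)$-local category $\Sp_n$ and the $K(n)$-local category $\Sp_{K(n)}$.

At height zero all of this is linear algebra over $\mathbb Q$. Bousfield \cite{Bou85} and Franke \cite{Fra96} discovered that $\Sp_n$ is again close to algebra when $p$ is large compared with $n$. Let $\mathrm{Fr}_n$ denote Franke's derived $\infty$-category of quasi-periodic comodules. Heard \cite{Hea22} showed that for $2p-2>n^2+n$ its Picard group is infinite cyclic, in agreement with the computation of Hovey and Sadofsky \cite{HSa99} for $\Sp_n$. Barthel, Schlank and Stapleton \cite{BSS20} identified the two categories in the limit $p\to\infty$. At a fixed prime one has the following.

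\begin{Thm*}[Pstr\k{a}gowski \cite{Pst21}, Patchkoria--Pstr\k{a}gowski \cite{PP21}, Barkan \cite{Bar23}]
If $2p-2>n^2+n$, there is an equivalence of homotopy categories $h\Sp_n\simeq h\mathrm{Fr}_n$. If $2p-2>n^2+3n$, there is such an equivalence of tensor triangulated categories.
\end{Thm*}

Is this a property of chromatic homotopy theory, or only of its $E(n)$-local approximation? For $n\le1$ the two coincide. For larger $n$ the question became a real one with the following result.

\begin{Thm*}[Burklund--Hahn--Levy--Schlank \cite{BHLS23}]
For every prime $p$ and every $n\ge2$, the functors $L_n^f$ and $L_n$ differ.
\end{Thm*}

This theorem shows that $\mathrm{Fr}_n$ is the wrong candidate for a model of $L_n^f\Sp$, but it leaves room for a different one. We rule out all candidates at once.

By a \emph{model} of a tensor triangulated category $\mathcal T$ we mean a symmetric monoidal stable $\infty$-category $\cC$ together with an exact symmetric monoidal equivalence $\mathcal T\simeq h\cC$. This is the setting of Balchin--Roitzheim--Williamson \cite{BRW23}. A model is \emph{algebraic} if $\End(\unit_{\cC})$ is an $H\Z$-algebra, as it is for $\mathrm{Fr}_n$ and for any symmetric monoidal dg category. In Theorem~\ref{thm:A} we prove the following.

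\begin{thmx}\label{thmx:A}
Let $p$ be any prime and $n\ge2$. Then none of the tensor triangulated categories
\[
h(\Sp^\omega/\Sp^\omega_{>n}),\qquad hL_n^f\Sp,\qquad h\Sp_{T(n)}
\]
has an algebraic model. In fact, if $\cC$ is a model of any of them, then $\End(\unit_{\cC})$ is not $K(1)$-acyclic.
\end{thmx}

It follows that $hL_n^f\Sp$ has an algebraic model exactly when $n=0$, or $n=1$ and $p\ge5$ (Corollary~\ref{cor:list}).

Schwede \cite{Sch07} showed that the triangulated stable homotopy category determines the underlying homotopy theory, and Roitzheim \cite{Roi07} showed the same for $h\Sp_1$ at the prime $2$. By the first theorem above, $h\Sp_n$ forgets its higher structure at large primes. In Theorem~\ref{thm:B} we show that the telescopic category retains it.

\begin{thmx}\label{thmx:B}
Let $p$ be any prime and $n\ge2$, and let $\cC$ be a model of $hL_n^f\Sp$. Then $\cC\simeq\Mod_R$ for an $\mathbb E_\infty$-ring $R$ with $\mathbb E_\infty$-maps
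\[
L_n^f\bS\longrightarrow R\longrightarrow L_n\bS,
\]
and the localization of $\cC$ which corresponds to $L_n$ is base change along the second map. In particular, this localization is equivalent to $\Sp_n$ as a symmetric monoidal $\infty$-category.
\end{thmx}

Thus no exotic model of $h\Sp_n$, algebraic or not, extends to $hL_n^f\Sp$.

Almost nothing is known about the morphism groups of the telescopic categories, so we cannot argue with Toda brackets as in \cite{Sch07,Roi07}. We use Galois extensions instead, since by work of Ramzi \cite{Ram23} these pass from one model to any other. Carmeli, Schlank and Yanovski \cite{CSY24} constructed a tower $\bS_{T(n)}=R_0\to R_1\to\cdots$ of cyclotomic extensions with Galois groups $\Z/p^j$. For a compact object $V$, let $\ell_j(V)$ be the number of steps needed to build $V$ from $R_j\otimes V$ using cones, sums, shifts and retracts. This number depends only on the homotopy category. In Theorem~\ref{thm:growth} we prove an inequality between the exponents of consecutive stages, valid for every $\Z_p$-tower in every model. Applied to the standard model, it gives a quantitative form of the failure of the telescope conjecture (Theorem~\ref{thm:C}).

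\begin{thmx}\label{thmx:C}
Let $n\ge2$ and let $V$ be a nonzero compact $T(n)$-local spectrum. There are constants $c>0$ and $d$ such that $c\,p^{nj}\le \ell_j(V)\le d^j$ for all $j$.
\end{thmx}

In a model with $K(1)$-acyclic unit, on the other hand, $V$ behaves as though it had arbitrarily large type. The same inequality then forces $\ell_j(V)$ to be bounded, and this contradiction proves Theorem~\ref{thmx:A}.

The essential external input is the theorem of \cite{BHLS23} that the colimit of the cyclotomic tower is not faithful. The link between faithfulness of a profinite tower and uniform bounds on exponents is due to Clausen and Mathew \cite{CM21}. The idea that a model is controlled by the action of the first $v_1$-periodic elements of the sphere comes from \cite{Sch07,Roi07}. Our arguments use the tensor product throughout. We do not decide whether Theorem~\ref{thmx:A} holds for the triangulated structure alone, nor whether the map $L_n^f\bS\to R$ in Theorem~\ref{thmx:B} is always an equivalence.

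\section{Towers of Galois extensions}

In this section we introduce the exponents of a $\Z_p$-tower and prove the growth estimate on which everything else depends.

\begin{Conv}
We fix a prime $p$ and write $G_j=\Z/p^j$. In this section $\cD$ is a presentably symmetric monoidal stable $\infty$-category. It is tensored over spectra, and $\End(V)$ denotes the endomorphism spectrum of an object $V$.
\end{Conv}

\begin{Def}\label{def:tower}
Let $G$ be a finite group. A commutative algebra $A$ in $\cD$ with a $G$-action is a \emph{faithful $G$-Galois extension} if $A$ is dualizable, $A\otimes-$ is conservative, and the canonical map $A\otimes A\to\prod_GA$ is an equivalence; compare \cite{Rog08,Mat16}.

A \emph{$\Z_p$-tower} is a sequence $\unit=R_0\to R_1\to\cdots$ of commutative algebras in which $R_j$ is a faithful $G_j$-Galois extension and $R_j\to R_{j+1}$ is $G_{j+1}$-equivariant. We write $R_\infty=\colim_jR_j$.
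\end{Def}

\begin{Rem}\label{rem:Q}
The functor $R_j\otimes-$ is conservative and preserves limits. The Barr--Beck--Lurie theorem therefore gives a symmetric monoidal equivalence $\cD\simeq\Mod_{R_j}(\cD)^{hG_j}$. Hence there is a symmetric monoidal colimit preserving functor
\[
Q_j\colon\Fun(BG_j,\cD)\longrightarrow\cD,\qquad Q_j(M)=(M\otimes R_j)^{hG_j}.
\]
It sends an object with trivial action to itself, and it sends $(G_j)_+\otimes\unit$ to $R_j$. Since base change along $R_j\to R_{j+1}$ commutes with the descent equivalences, $Q_j$ is the composite of inflation with $Q_{j+1}$. We also apply $Q_j$ to spectra with $G_j$-action, by first tensoring with $\unit$.
\end{Rem}

\begin{Not}
For an object $Y$, let $\langle Y\rangle_1$ consist of the retracts of finite sums of shifts of $Y$. Let $\langle Y\rangle_{\ell+1}$ consist of the retracts of extensions of an object of $\langle Y\rangle_1$ by an object of $\langle Y\rangle_\ell$, and put $\langle Y\rangle_0=0$. These classes depend only on the triangulated category $h\cD$, and exact functors respect them. If $X\in\langle Y\rangle_k$ and $Y\in\langle Z\rangle_\ell$, then $X\in\langle Z\rangle_{k\ell}$. See \cite{Rou08}.
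\end{Not}

\begin{Def}
Let $\lambda_j$ be the character $1\mapsto e^{2\pi i/p^j}$ of $G_j$, and let $a_{\lambda_j}\colon S^0\to S^{\lambda_j}$ be its Euler class. Applying $Q_j$ gives a map $a_j\colon\unit\to Q_j(S^{\lambda_j})$ to an invertible object of $\cD$. For $V\in\cD$ we define two exponents in $\mathbb N\cup\{\infty\}$:
\[
\ell_j(V)=\inf\{\ell: V\in\langle R_j\otimes V\rangle_\ell\},\qquad
e_j(V)=\inf\{e: a_j^{\otimes e}\otimes V\text{ is null}\}.
\]
\end{Def}

\begin{Lem}\label{lem:basic}
Let $V,W\in\cD$.
\begin{enumerate}
\item We have $e_j(V)\le\ell_j(V)\le2e_j(V)$.
\item If $V$ and $W$ generate the same thick subcategory, there is a constant $k$ such that $\ell_j(V)\le k\,\ell_j(W)$ for all $j$.
\item Suppose that $\cD$ is compactly generated and that the sequence $\ell_j(V)$ is bounded. Then $X\otimes R_\infty=0$ implies $X\otimes V=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
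We use the ghost lemma: if $\alpha$ is a map such that $\alpha\otimes Y$ is null, then $\alpha^{\otimes\ell}\otimes Z$ is null for all $Z\in\langle Y\rangle_\ell$.

(1) The map $a_{\lambda_j}\otimes(G_j)_+$ is induced from a map $S^0\to S^2$, so $a_j\otimes R_j$ is null. The ghost lemma gives the first inequality. For the second, consider the cofibre sequence
\begin{equation}\label{eq:euler}
S(e\lambda_j)_+\longrightarrow S^0\xrightarrow{a_{\lambda_j}^{\otimes e}}S^{e\lambda_j}.
\end{equation}
If $a_j^{\otimes e}\otimes V$ is null, then $V$ is a retract of $Q_j(S(e\lambda_j)_+)\otimes V$. The unit sphere $S(e\lambda_j)$ has one free cell in each of the dimensions $0,\dots,2e-1$. So this object lies in $\langle R_j\otimes V\rangle_{2e}$.

(2) Choose $k_1,k_2$ with $V\in\langle W\rangle_{k_1}$ and $W\in\langle V\rangle_{k_2}$. Then $R_j\otimes W\in\langle R_j\otimes V\rangle_{k_2}$, and we may take $k=k_1k_2$.

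(3) Let $\ell$ be a bound, and let $\xi_j\colon I_j\to\unit$ be the fibre of $\unit\to R_j$. As $\xi_j\otimes R_j$ is null, so is $\xi_j^{\otimes\ell}\otimes V$. If $X\otimes R_\infty=0$, then the maps $X\otimes\xi_j^{\otimes\ell}\otimes V$ exhibit $X\otimes V$ as the colimit over $j$ of $X\otimes I_j^{\otimes\ell}\otimes V$. Any map from a compact object to $X\otimes V$ factors through one of these maps, and so is null.
\end{proof}

We need finite spectra with good vanishing lines. They come from the proof of the periodicity theorem, see \cite[Sections 3 and 4]{HS98} or \cite[Chapter 6]{Rav92}.

\begin{Thm}[Hopkins--Smith]\label{thm:line}
For each $m\ge1$ there are a finite $p$-local spectrum $F_m$ of type $m$ and a constant $c_m\ge0$ such that the $E_2$-term of the mod $p$ Adams spectral sequence of $DF_m\otimes F_m$ vanishes for
\[
s>\frac{t-s}{2p^m-2}+c_m.
\]
\end{Thm}

\begin{Rem}\label{rem:line}
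Let $Y$ be a finite spectrum with cells in dimensions at most $r$. Filtering $Y$ by its skeleta shows that the Adams spectral sequence for $[Y,DF_m\otimes F_m]$ vanishes in filtrations $s>r/(2p^m-2)+c_m$. This spectral sequence converges, since $DF_m\otimes F_m$ is finite and $p$-power torsion. Hence a map $Y\to DF_m\otimes F_m$ of Adams filtration greater than $r/(2p^m-2)+c_m$ is null.
\end{Rem}

\begin{Thm}\label{thm:growth}
For every $\Z_p$-tower in $\cD$, every object $V$, and all $m\ge1$ and $j\ge0$, we have
\[
e_j(F_m\otimes V)\le p^{-m}\,e_{j+1}(F_m\otimes V)+c_m+1.
\]
\end{Thm}

\begin{proof}
Write $W=F_m\otimes V$, $e=e_{j+1}(W)$, $G=G_{j+1}$ and $\lambda=\lambda_{j+1}$. We may assume that $1\le e<\infty$. Let $\mu$ be the $p$th tensor power of $\lambda$, which is the inflation of $\lambda_j$. Let $s$ be the least integer greater than $p^{-m}e+c_m$. We claim that the composite
\begin{equation}\label{eq:composite}
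S(e\lambda)_+\longrightarrow S^0\xrightarrow{a_\mu^{\otimes s}}S^{s\mu}
\end{equation}
becomes null in $\Fun(BG,\Sp)$ after tensoring with $F_m$.

Let $L=S(e\lambda)/G$, a lens space of dimension $2e-1$. For a virtual representation $\nu$, the spectrum $(S(e\lambda)_+\otimes S^\nu)_{hG}$ is the Thom spectrum $L^\nu$. So \eqref{eq:composite} corresponds by adjunction to a map $g\colon L^{-s\mu}\to S^0$. We must show that the composite of $g$ with the unit $S^0\to DF_m\otimes F_m$ is null.

The map $z\mapsto z^p$ is a $G$-map $\phi\colon S^\lambda\to S^\mu$ with $\phi\circ a_\lambda=a_\mu$. Therefore $g$ factors through the composite
\[
L^{-s\mu}\to L^{-(s-1)\mu-\lambda}\to\cdots\to L^{-s\lambda}
\]
of $s$ maps induced by the dual of $\phi$. Each of them has degree $p$ on the fibres, so it is zero in mod $p$ cohomology by the Thom isomorphism. Thus $g$ has Adams filtration at least $s$.

The cells of $L^{-s\mu}$ have dimension less than $2e-2s$. The inequality $sp^m>e+c_mp^m$ gives
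\[
s>\frac{2e-2s}{2p^m-2}+c_m,
\]
and the claim follows from Remark~\ref{rem:line}.

Now apply $Q_{j+1}$ and tensor with $V$. We find that the composite
\[
Q_{j+1}(S(e\lambda)_+)\otimes W\longrightarrow W\xrightarrow{a_j^{\otimes s}\otimes W}Q_j(S^{s\lambda_j})\otimes W
\]
is null. The first map has a section, by \eqref{eq:euler} and the definition of $e$. So the second map is null, and $e_j(W)\le s$.
\end{proof}

\begin{Def}
A $\Z_p$-tower has \emph{bounded steps on $V$} if there is an integer $d$ such that $R_j\otimes V\in\langle R_{j+1}\otimes V\rangle_d$ for all $j\ge0$. In this case $\ell_{j+1}(V)\le d\,\ell_j(V)$, and so $\ell_j(V)\le d^j$.
\end{Def}

\begin{Cor}\label{cor:bounded}
Suppose that a $\Z_p$-tower has bounded steps on $V$, that the identity of $V$ is killed by a power of $p$, and that $T(i)\otimes\End(V)=0$ for all $i\ge1$. Then the sequence $\ell_j(V)$ is bounded.
\end{Cor}

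\begin{proof}
Let $d$ be a bound for the steps. Choose $m$ with $p^m\ge4d$ and put $W=F_m\otimes V$. Since $F_m\otimes-$ is exact, the steps on $W$ are bounded by the same $d$. So all the exponents of $W$ are finite, and Lemma~\ref{lem:basic}(1) gives
\[
e_{j+1}(W)\le\ell_{j+1}(W)\le d\,\ell_j(W)\le2d\,e_j(W).
\]
Theorem~\ref{thm:growth} now gives $e_j(W)\le\frac12e_j(W)+c_m+1$. Hence $\ell_j(W)\le4c_m+4$ for all $j$.

By Lemma~\ref{lem:basic}(2) it remains to show that $V\in\thick(W)$. The finite $p$-local spectra $U$ with $U\otimes V\in\thick(W)$ form a thick subcategory $\mathcal U$. It contains $F_m$, and hence all spectra of type at least $m$. Suppose that it contains all spectra of type greater than $i$. Let $U$ have type $i$ and let $v$ be a $v_i$-self map of $U$; for $i=0$ take $U=\bS_{(p)}$ and $v=p$. Our hypotheses imply that inverting $v$ kills the ring spectrum
\[
\End(U\otimes V)\simeq DU\otimes U\otimes\End(V).
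\]
So $v^N\otimes V$ is null for some $N$, and $U\otimes V$ is a retract of $U/v^N\otimes V$. Therefore $U\in\mathcal U$, and $\mathcal U$ contains all spectra of type $i$. By descending induction it contains the sphere.
\end{proof}

\section{The cyclotomic tower}

We now take $\cD=\Sp_{T(n)}$ with $n\ge1$, and form all tensor products and colimits there. This category is compactly generated by the localization of any finite spectrum of type $n$. Every nonzero compact object generates all the compact objects as a thick subcategory, and its identity is killed by a power of $p$. We recall two theorems.

\begin{Thm}[Carmeli--Schlank--Yanovski \cite{CSY24}]
There are faithful $(\Z/p^r)^\times$-Galois extensions $\bS_{T(n)}[\omega^{(n)}_{p^r}]$ of the $T(n)$-local sphere, compatible as $r$ varies.
\end{Thm}

Write $\bS_{T(n)}[\omega^{(n)}_{p^\infty}]$ for their colimit. Localization with respect to this object is called cyclotomic completion. The disproof of the telescope conjecture proceeds by showing that cyclotomic completion is not the identity functor; see the introduction and Section 6 of \cite{BHLS23}. We use the result in the following form.

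\begin{Thm}[Burklund--Hahn--Levy--Schlank]\label{thm:BHLS}
For every prime $p$ and every $n\ge2$, there is a nonzero $X\in\Sp_{T(n)}$ with $X\otimes\bS_{T(n)}[\omega^{(n)}_{p^\infty}]=0$.
\end{Thm}

\begin{Def}
Let $r=1$ for odd $p$ and $r=2$ for $p=2$. Then $(\Z/p^{j+r})^\times=\Delta\times G_j$, where $\Delta$ is the torsion subgroup of $\Z_p^\times$. The \emph{cyclotomic tower} is the $\Z_p$-tower
\[
R_j=\bS_{T(n)}[\omega^{(n)}_{p^{j+r}}]^{h\Delta}.
\]
\end{Def}

\begin{Rem}\label{rem:unfaithful}
By Galois descent, $\bS_{T(n)}[\omega^{(n)}_{p^\infty}]\simeq R_\infty\otimes\bS_{T(n)}[\omega^{(n)}_{p^r}]$. The last factor is faithful, so the object $X$ of Theorem~\ref{thm:BHLS} satisfies $X\otimes R_\infty=0$.
\end{Rem}

\begin{Prop}\label{prop:steps}
Every $\Z_p$-tower in $\Sp_{T(n)}$ has bounded steps on every compact object $V$.
\end{Prop}

\begin{proof}
By Kuhn's theorem \cite{Kuh04}, homotopy fixed points for $G_1$ agree with homotopy orbits in $\Sp_{T(n)}$, so they preserve colimits. Hence $V$, with the trivial action, is a compact object of $\Fun(BG_1,\Sp_{T(n)})$. The colimit of the objects $S^{e\lambda_1}\otimes V$ along the Euler class is zero, so $a_{\lambda_1}^{\otimes e}\otimes V$ is null for some $e$. By \eqref{eq:euler} we get $V\in\langle(G_1)_+\otimes V\rangle_{2e}$.

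Induce along the inclusion of $G_1$ as the subgroup of order $p$ of $G_{j+1}$. This gives
\[
(G_j)_+\otimes V\in\langle(G_{j+1})_+\otimes V\rangle_{2e}
\]
in $\Fun(BG_{j+1},\Sp_{T(n)})$. Applying $Q_{j+1}$, we see that $d=2e$ is a bound for the steps.
\end{proof}

\begin{Thm}\label{thm:C}
Let $n\ge2$ and let $V\in\Sp_{T(n)}$ be compact and nonzero. For the cyclotomic tower, there are constants $c>0$ and $d$ such that $c\,p^{nj}\le\ell_j(V)\le d^j$ for all $j$.
\end{Thm}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:steps}. For the lower bound, Lemma~\ref{lem:basic}(2) lets us assume that $V=F_n\otimes\unit$. Tensoring with $V$ is conservative on $\Sp_{T(n)}$. So by Remark~\ref{rem:unfaithful} and Lemma~\ref{lem:basic}, the sequence $e_j=e_j(V)$ is unbounded.

Put $b=(c_n+1)p^n/(p^n-1)$. Theorem~\ref{thm:growth} says that
\[
e_{j+1}-b\ge p^n(e_j-b).
\]
Choose $j_0$ with $e_{j_0}\ge b+1$. Then $\ell_j(V)\ge e_j\ge p^{n(j-j_0)}$ for $j\ge j_0$. Since $\ell_j(V)\ge1$ for all $j$, we may take $c=p^{-nj_0}$.
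\end{proof}

\begin{Rem}
After $K(n)$-localization the exponents are bounded. Indeed, Morava $E$-theory then becomes an algebra over every $R_j$, so it kills every $a_j$, and it is descendable \cite{Mat16}. This is why the argument of the next section does not conflict with Barkan's theorem.
\end{Rem}

\section{Models of the telescopic categories}

In this section we move the cyclotomic tower to an arbitrary model and prove Theorem~\ref{thmx:A}.

\begin{Conv}
The tensor product of a model is required to be exact in each variable. Models of $hL_n^f\Sp$ and of $h\Sp_{T(n)}$ are taken to be presentably symmetric monoidal. In every case $\End(\unit_{\cC})$ is an $\mathbb E_\infty$-ring, and all mapping spectra of $\cC$ are modules over it.
\end{Conv}

\begin{Prop}\label{prop:transport}
Let $\cC$ be a model of $h(\Sp^\omega/\Sp^\omega_{>n})$, of $hL_n^f\Sp$ or of $h\Sp_{T(n)}$, and let $V\in\Sp_{T(n)}$ be compact and nonzero. Then there are a presentably symmetric monoidal stable $\infty$-category $\cD$, a $\Z_p$-tower $(R'_j)$ in $\cD$, and an object $V'\in\cD$ with the following properties.
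\begin{enumerate}
\item There is an exact equivalence $h\thick(V)\simeq h\thick(V')$ which sends $R_j\otimes V$ to an object isomorphic to $R'_j\otimes V'$, for every $j\ge0$.
\item The spectrum $\End(V')$ is a module over $\End(\unit_{\cC})$.
\end{enumerate}
\end{Prop}

\begin{proof}
Note that $R_j\otimes V$ is compact, and so lies in $\thick(V)$.

Suppose first that $\cC$ is a model of $h\Sp_{T(n)}$. Take $\cD=\cC$ and let $V'$ be the image of $V$. The images of the $R_j$ are commutative algebras in $h\cD$ with $G_j$-actions and equivariant maps between them. They satisfy the three conditions of Definition~\ref{def:tower}, because these only refer to the homotopy category. In particular they are separable. By Theorem~\ref{thm:ramzi} they lift, together with the actions and the maps, to a $\Z_p$-tower in $\cD$.

The idempotent completion of $\Sp^\omega/\Sp^\omega_{>n}$ is the category of compact objects of $L_n^f\Sp$. In the other two cases we therefore obtain, by idempotent completion or by passing to compact objects, a model $\mathcal K$ of $h(L_n^f\Sp)^\omega$ with $\End(\unit_{\mathcal K})=\End(\unit_{\cC})$. The category $h\mathcal K$ is rigid. It has countably many isomorphism classes and countable morphism groups, since $\pi_*L_n^f\bS$ is countable. By Theorem~\ref{thm:phantom}, the given equivalence extends to a symmetric monoidal equivalence modulo phantom maps
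\begin{equation}\label{eq:modph}
(hL_n^f\Sp)/\Ph\simeq(h\Ind(\mathcal K))/\Ph.
\end{equation}

The object $V$ is also a compact object of $L_n^f\Sp$. Let $V'\in\mathcal K$ be its image, and let $\cD\subset\Ind(\mathcal K)$ be the localizing subcategory generated by $V'$. It is an ideal, because the unit generates $\Ind(\mathcal K)$. By local duality \cite[Theorem 3.3.5]{HPS97}, it is equivalent to the Bousfield localization of $\Ind(\mathcal K)$ at $V'$, compatibly with tensor products. So $\cD$ is presentably symmetric monoidal. In the same way, the localizing subcategory of $L_n^f\Sp$ generated by $V$ is equivalent to $\Sp_{T(n)}$.

An object lies in $\cD$ exactly when every map to it from a compact object factors through $\thick(V')$. This can be tested modulo phantom maps. Hence \eqref{eq:modph} restricts to a symmetric monoidal equivalence
\[
(h\Sp_{T(n)})/\Ph\simeq(h\cD)/\Ph,
\]
which on $h\thick(V)$ is the given exact equivalence.

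The phantom maps form a tensor ideal of square zero. By Lemma~\ref{lem:squarezero}, the images of the $R_j$ lift to commutative algebras $R_j'$ in $h\cD$, with their actions and with the maps between them. Reduction modulo a square-zero tensor ideal reflects isomorphisms, zero objects and dualizability. So the conditions of Definition~\ref{def:tower} hold, and Theorem~\ref{thm:ramzi} again lifts these data to a $\Z_p$-tower in $\cD$. Finally, the image of $R_j\otimes V$ is isomorphic to $R_j'\otimes V'$ modulo phantom maps, and hence is isomorphic to it.
\end{proof}

\begin{Rem}\label{rem:hahn}
Hahn \cite{Hah16} proved that an $\mathbb E_\infty$-ring which is $K(i)$-acyclic is also $K(i+1)$-acyclic. By the nilpotence theorem, a $K(i)$-acyclic ring spectrum is $T(i)$-acyclic \cite[Lemma 2.3]{LMMT24}. So every module over a $K(1)$-acyclic $\mathbb E_\infty$-ring is $T(i)$-acyclic for all $i\ge1$.
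\end{Rem}

\begin{Thm}\label{thm:A}
Let $n\ge2$, and let $\cC$ be a model of $h(\Sp^\omega/\Sp^\omega_{>n})$, of $hL_n^f\Sp$ or of $h\Sp_{T(n)}$. Then $K(1)\otimes\End(\unit_{\cC})\ne0$. In particular, $\cC$ is not algebraic.
\end{Thm}

\begin{proof}
Choose $V$, $V'$ and $(R_j')$ as in Proposition~\ref{prop:transport}. By part (1) of that proposition and Proposition~\ref{prop:steps}, the tower $(R'_j)$ has bounded steps on $V'$. Part (1) also shows that a power of $p$ kills the identity of $V'$, and that $\ell_j(V')=\ell_j(V)$ for all $j$.

Suppose that $\End(\unit_{\cC})$ is $K(1)$-acyclic. By part (2) and Remark~\ref{rem:hahn}, $\End(V')$ is $T(i)$-acyclic for all $i\ge1$. Corollary~\ref{cor:bounded} then shows that $\ell_j(V')$ is bounded, which contradicts Theorem~\ref{thm:C}. The last statement holds because $H\Z$ is $K(1)$-acyclic.
\end{proof}

Together with known results at height one, this settles the question for all finite localizations.

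\begin{Cor}\label{cor:list}
The tensor triangulated category $hL_n^f\Sp$ has an algebraic model if and only if $n=0$, or $n=1$ and $p\ge5$.
\end{Cor}

\begin{proof}
The case $n=0$ is clear, and the case $n\ge2$ is Theorem~\ref{thm:A}. At height one we have $L_1^f=L_1$, and for $p\ge5$ we may apply Barkan's theorem.

In an algebraic model, $\unit/p$ is an associative algebra under $\unit$, since $H\F_p$ is an algebra in $H\Z$-modules. For $p=2$ this is impossible, because the identity of $L_1\bS/2$ has order four. For $p=3$ the unital multiplication on $L_1\bS/3$ is unique, as $\pi_2(L_1\bS/3)=0$. By Toda \cite{Tod71}, its associator is, up to sign, the composite of the projection of $(\bS/3)^{\otimes3}$ to its top cell with $\alpha_1\in\pi_3(L_1\bS/3)$. The top cell lies in a summand $\Sigma^2\bS/3$, and $\alpha_1$ is not divisible by $3$. So the associator is nonzero.
\end{proof}

\section{Recovering the \texorpdfstring{$E(n)$}{E(n)}-local category}

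In this section we prove Theorem~\ref{thmx:B}. A model determines a formal group over the moduli stack $\Mfg^{\le n}$ of formal groups of height at most $n$. Theorem~\ref{thm:A} implies that this formal group is generically of height one modulo $p$, and we show that this is enough to identify it.

\begin{Not}
Fix $n\ge2$ and a model $\Phi\colon hL_n^f\Sp\simeq h\cC$, and write $E=E(n)$. The unit of $\cC$ is a compact generator, so $\cC\simeq\Mod_R$ for the $p$-local $\mathbb E_\infty$-ring $R=\End(\unit_{\cC})$. The object $\Phi(L_n\bS)$ is an idempotent $R$-algebra, which we call $R'$. The localization of $\cC$ which corresponds to $L_n$ is $\Mod_{R'}$. For a $p$-local spectrum $Y$ we set
\[
\Psi(Y)=\Phi^{-1}(Y\otimes R),\qquad\cF(Y)=E_*\Psi(Y).
\]
The functor $\Psi$ is exact and symmetric monoidal, and it preserves sums. There are natural isomorphisms
\begin{equation}\label{eq:psi}
\pi_*\Psi(Y)\cong\pi_*(Y\otimes R),\qquad\pi_*L_n\Psi(Y)\cong\pi_*(Y\otimes R').
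\end{equation}
The functor $\cF$ is a multiplicative homology theory with values in $E_*E$-comodules, and its coefficient ring is $E_*$.
\end{Not}

\begin{Rem}\label{rem:orientation}
Since $E_*$ is even and $p$-local, $\cF$ is complex orientable, and we may choose a multiplicative transformation $u\colon BP_*(-)\to\cF$. The coaction $\psi$ is multiplicative, so $\psi\circ u$ and $1\otimes u$ are two multiplicative transformations from $BP_*(-)$ to $E_*E\otimes_{E_*}\cF$. They define a ring map $BP_*BP\to E_*E$. In this way we obtain a map of graded Hopf algebroids
\[
f\colon(BP_*,BP_*BP)\longrightarrow(E_*,E_*E),
\]
and $u$ induces a natural map of comodules
\begin{equation}\label{eq:CF}
f^*BP_*(Y)\longrightarrow\cF(Y),
\end{equation}
where $f^*$ denotes extension of scalars along $f$. This map is an isomorphism when $Y$ is a sphere.

In the language of stacks \cite{Nau07}, $f$ is a map $\Mfg^{\le n}\to\Mfg$ over $\Z_{(p)}$. It classifies a formal group $\mathbb G'$ on $\Mfg^{\le n}$. Because $f$ is graded, the line bundle of invariant differentials of $\mathbb G'$ is identified with that of the universal formal group $\mathbb G$. We write $\omega$ for both.
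\end{Rem}

\begin{Rem}\label{rem:nilpotence}
Let $g$ be a graded self-map of a compact object $Z\in L_n^f\Sp$ with $E_*g=0$. Then $g$ is nilpotent. Indeed, the telescope of $g$ is $E$-acyclic and $L_n^f$-local, so it is $K(i)$-acyclic for all $0\le i\le\infty$. The nilpotence theorem \cite[Theorem 3]{HS98} then applies to the ring spectrum $DZ\otimes Z$.
\end{Rem}

\begin{Lem}\label{lem:hasse}
We have $f(v_1)\equiv\gamma v_1\pmod p$ for some $\gamma\in\F_p^\times$.
\end{Lem}

\begin{proof}
The class of $f(v_1)$ in $E_*/p$ is primitive of degree $2p-2$. By \cite{HSt05} it equals $\gamma v_1$ for some $\gamma\in\F_p$. Let $v$ be an Adams self-map of $\bS/p$, inducing multiplication by $v_1^k$ in $BP$-homology. By the naturality of $u$, the map $\cF(v)$ is multiplication by $f(v_1)^k$ on $\cF(\bS/p)=E_*/p$.

If $\gamma=0$, then $\Psi(v)$ is nilpotent by Remark~\ref{rem:nilpotence}. So $v\otimes R$ is nilpotent and $R$ is $K(1)$-acyclic. This contradicts Theorem~\ref{thm:A}.
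\end{proof}

\begin{Prop}\label{prop:formalgroup}
The map $f$ is an isomorphism from $\Mfg^{\le n}$ onto the open substack $\Mfg^{\le n}$ of $\Mfg$.
\end{Prop}

\begin{proof}
This may be checked after the faithfully flat base change to $\mathbb W=W(\overline\F_p)$. It therefore suffices to show that $\mathbb G\cong\mathbb G'$ after this base change, which we make from now on.

The $p$-adic completion of $\Mfg^{\le1}$ is the quotient stack $[\Spf\mathbb W/\Z_p^\times]$. On it, $\mathbb G$ is $\widehat{\mathbb G}_m$ with the tautological action of $\Z_p^\times$. By Lemma~\ref{lem:hasse}, the pullback of $\mathbb G'$ to $\Spf\mathbb W$ has height one, so it too is isomorphic to $\widehat{\mathbb G}_m$. Its equivariant structure is a homomorphism $\Z_p^\times\to\mathrm{Aut}(\widehat{\mathbb G}_m)=\Z_p^\times$. Such a homomorphism is determined by the induced action on $\omega$, which is the same as for $\mathbb G$. So there is an isomorphism $\iota_1\colon\mathbb G\to\mathbb G'$ over $[\Spf\mathbb W/\Z_p^\times]$. It acts on $\omega$ by a scalar $w\in\mathbb W^\times$.

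In characteristic zero, isomorphisms of formal groups correspond bijectively to isomorphisms of their invariant differentials. Hence, after inverting $p$, there is a unique isomorphism $\iota_0\colon\mathbb G\to\mathbb G'$ over $\Mfg^{\le n}$ which acts on $\omega$ by $w$.

Let $B=E_*\otimes\mathbb W$, regarded as an ungraded ring, and let $\widehat B=B[v_1^{-1}]^\wedge_p$. Both rings are $p$-torsion free. On the faithfully flat cover $\Spec B$, the map $\iota_0$ is a power series with coefficients in $B[1/p]$. The pullback of $\iota_1$ is a power series with coefficients in $\widehat B$. By uniqueness, the two agree over $\widehat B[1/p]$. Since $v_1$ is a non-zero-divisor on $B/p$, the map $B/p\to\widehat B/p$ is injective. It follows that the coefficients of $\iota_0$ lie in $B$.

The leading coefficient is a unit, so $\iota_0$ is an isomorphism over $B$. It is compatible with the descent data because this holds after inverting $p$, and $E_*E$ is $p$-torsion free.
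\end{proof}

\begin{Thm}\label{thm:B}
The ring $R$ is $L_n^f$-local, and the unit map of $R'$ induces an equivalence of $\mathbb E_\infty$-rings $L_n\bS\simeq R'$. In particular $\Mod_{R'}\simeq\Sp_n$ as symmetric monoidal $\infty$-categories.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:formalgroup} the map $f$ is flat. So the source of \eqref{eq:CF} is a homology theory, and \eqref{eq:CF} is an isomorphism for all $Y$. The same proposition shows that $f^*$ is the composite of restriction to $\Mfg^{\le n}$ with an autoequivalence $\sigma$ of the category of graded $E_*E$-comodules. This autoequivalence fixes $E_*$ and commutes with shifts. Thus we have a natural isomorphism
\begin{equation}\label{eq:sigma}
E_*\Psi(Y)\cong\sigma(E_*Y).
\end{equation}

If $Y$ is finite of type greater than $n$, then $\Psi(Y)$ is compact and $E$-acyclic. It is zero by Remark~\ref{rem:nilpotence}, applied to its identity map. So $Y\otimes R=0$, and $R$ is $L_n^f$-local. More generally, \eqref{eq:sigma} shows that $L_n\Psi(Y)=0$ for every $E$-acyclic $Y$. By \eqref{eq:psi}, the map $R'\to L_n\bS\otimes R'$ is therefore an equivalence.

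Consider the thick subcategory of those $Y$ for which $Y\to Y\otimes R'$ is an equivalence. We claim that it contains every $Y$ of the form $E\otimes Y'$. For such a $Y$, the groups $\Ext^{s,*}_{E_*E}(E_*,E_*Y)$ vanish for $s>0$ and equal $\pi_*Y$ for $s=0$. By \eqref{eq:sigma}, the same groups form the $E_2$-term of the $E$-based Adams spectral sequence of $L_n\Psi(Y)$. This spectral sequence converges \cite[Theorem 5.3]{HSa99}. Hence the Hurewicz maps identify $\pi_*Y\to\pi_*L_n\Psi(Y)$ with the bijection
\[
\Hom^*_{E_*E}(E_*,E_*Y)\longrightarrow\Hom^*_{E_*E}(E_*,\sigma(E_*Y)).
\]
The claim now follows from \eqref{eq:psi}.

By the theorem of Hopkins and Ravenel, $L_n\bS$ lies in the thick subcategory generated by the spectra $E\otimes Y'$; see \cite[Chapter 8]{Rav92} and \cite[Theorem 5.3]{HSa99}. So the $\mathbb E_\infty$-maps
\[
L_n\bS\longrightarrow L_n\bS\otimes R'\longleftarrow R'
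\]
are both equivalences.
\end{proof}

\appendix
\section{Lifting separable algebras}

Here we record the facts used to move Galois extensions between models. The two theorems are quoted, and the lemma is the argument of the Wedderburn--Malcev theorem. An algebra $A$ in a symmetric monoidal category is \emph{separable} if its multiplication has a section as a map of $A$-bimodules. A commutative algebra with $A\otimes A\cong\prod_GA$ as in Definition~\ref{def:tower} is separable, since its multiplication is the projection to one factor.

\begin{Thm}[Ramzi \cite{Ram23}]\label{thm:ramzi}
Let $\cD$ be a presentably symmetric monoidal stable $\infty$-category. Passage to the homotopy category is an equivalence from the $\infty$-category of commutative separable algebras in $\cD$ to the ordinary category of commutative separable algebras in $h\cD$.
\end{Thm}

A map in a compactly generated triangulated category is \emph{phantom} if its composite with every map from a compact object is zero. In the next statement, the monoidality is from \cite[Appendix A]{BKS20} and the rest is Neeman's form of the Brown--Adams theorem \cite{Nee97}.

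\begin{Thm}\label{thm:phantom}
Let $\mathcal T$ be a rigidly-compactly generated tensor triangulated category. Suppose that its subcategory $\mathcal T^\omega$ of compact objects is equivalent to a countable category. Then the phantom maps form a tensor ideal $\Ph$ of square zero. The restricted Yoneda functor is a symmetric monoidal equivalence from $\mathcal T/\Ph$ to the category of cohomological functors on $\mathcal T^\omega$, equipped with Day convolution.
\end{Thm}

\begin{Lem}\label{lem:squarezero}
Let $\mathcal A$ be an additive symmetric monoidal category, and let $\cI$ be a tensor ideal of morphisms with $\cI\circ\cI=0$.
\begin{enumerate}
\item Every commutative separable algebra in $\mathcal A/\cI$ lifts to a commutative algebra in $\mathcal A$.
\item Let $A$ and $B$ be commutative algebras in $\mathcal A$, with $A$ separable in $\mathcal A/\cI$. Then every algebra map $A\to B$ in $\mathcal A/\cI$ lifts uniquely to an algebra map in $\mathcal A$.
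\end{enumerate}
\end{Lem}

\begin{proof}
Let $A\to B$ be a map of commutative algebras in $\mathcal A/\cI$ with $A$ separable, and let $Y$ be any object. The composite of a map in $\cI$ with another map depends only on the class of the latter modulo $\cI$. So the groups
\[
C^k(Y,B)=\cI(Y\otimes A^{\otimes k},B)
\]
form a Hochschild complex. The separability idempotent gives the usual contraction, so this complex is exact in positive degrees. The differential $C^0\to C^1$ is zero because $B$ is commutative. Hence every $1$-cocycle is zero.

(1) Lift the multiplication of $A$ arbitrarily. Its associator is a cocycle in $C^3(\unit,A)$, so we can correct the lift by an element of $C^2(\unit,A)$ to make it associative. The ideal $\cI(\unit,A)$ of $\Hom(\unit,A)$ has square zero, so the unit lifts to an idempotent. Left and right multiplication by this idempotent are idempotent maps congruent to the identity, and so they equal the identity. The commutator $A\otimes A\to A$ lies in $\cI$ and is a derivation in its second variable. It is therefore a cocycle in $C^1(A,A)$, and so it vanishes.

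(2) The failure of a lift to be multiplicative is a cocycle in $C^2(\unit,B)$, so a multiplicative lift exists. It sends the unit to an idempotent congruent to the unit, so it is unital. Two multiplicative lifts differ by a cocycle in $C^1(\unit,B)$, and so they are equal.
\end{proof}

\end{document}
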